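\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\title{A short proof of the large deviation principle\\ for the dynamic $\Phi^{2n}_d$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reaction-diffusion equations with a dissipative polynomial nonlinearity, in any space dimension, driven by a Gaussian noise whose intensity $\e$ and correlation length $\delta(\e)$ vanish together. We give a short proof of the large deviation principle of Cerrai and Debussche. Both large deviation bounds follow from a single deterministic energy estimate, the upper one through Borell's inequality and the lower one through the Cameron--Martin formula. The argument also gives slightly more: on every smooth bounded domain, the principle holds for continuous trajectories in $L^2$ as soon as $\e\log\delta(\e)^{-1}\to0$, for $d=2$, and $\e\,\delta(\e)^{2-d}\to0$, for $d\geq3$.
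\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t u(t,\xi)=\Delta u(t,\xi)+f(u(t,\xi))+\sqrt{\e}\,\partial_t w^\delta(t,\xi), & t>0,\ \xi\in D,\\
u(0,\cdot)=x,\qquad u(t,\cdot)|_{\partial D}=0,
\end{cases}
\end{equation}
where $D\subset\R^d$, $d\geq1$, is a smooth bounded domain and
\[f(r)=-r^{2n+1}+\lambda_1r+\lambda_2,\qquad n\geq1,\quad \lambda_1,\lambda_2\in\R.\]
The noise $\partial_tw^\delta$ is white in time and has spatial correlation length $\delta>0$. For $d\geq2$, the equation with $\delta=0$ has no meaning without renormalization. Nevertheless, if $\delta=\delta(\e)$ goes to zero slowly enough, the large deviations of the solution $u_\e$ are governed by the white noise action
\begin{equation}\label{action}
I_T(u)=\frac12\int_0^T|\partial_tu(t)-\Delta u(t)-f(u(t))|^2_{L^2(D)}\,dt.
\end{equation}

In \cite{CF}, Cerrai and Freidlin obtained $I_T$, for Lipschitz $f$, as the $\Gamma$-limit of the actions at fixed $\delta$. In \cite{HW}, Hairer and Weber used regularity structures to treat the joint limit for a cubic $f$ on the torus, with $d=2,3$. They found the action $I_T$ when $\e\log\delta^{-1}\to0$ and $\e\delta^{-1}\to0$, respectively, and a different action when these quantities have a finite positive limit.

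Arbitrary $n$ and $d$ were reached by Cerrai and Debussche in \cite{CD}. They proved the principle in $C([0,T];H^{-s}(D))$, $s>0$, and, under a stronger scaling condition, in $C([0,T];L^2(D))$. Their conditions involve the growth of the eigenfunctions of the Laplacian (see Remark \ref{compare}). Their proof, the only one we know in this generality, follows the weak convergence approach of \cite{BDM}, which also underlies recent work on noises with vanishing correlation \cite{BFZ,BC}. It goes through a controlled stochastic equation, the Skorokhod theorem, a regularization of the initial condition, $H^1$ estimates with a compactness argument, and stochastic factorization.

Here we prove their theorem without any of these steps. The idea is the following. Under the scaling condition, the stochastic convolution is small in $C([0,T];L^2(D))\cap L^{2n+2}((0,T)\times D)$ with probability at least $1/2$. By Borell's inequality, outside an event of probability $e^{-r/\e}$ it is therefore the sum of a small term and of the linear response to a control $\ph$ of energy at most $r$. For large $n$ and $d$, that response need not be bounded in $L^{2n+2}$ as $\delta\to0$. But we never have to estimate it: we put $\ph$ back in the equation as a forcing term, and the monotonicity of $f$ shows that $u_\e$ is close to the solution of the deterministic equation forced by $\ph$. This is the upper bound. The same deterministic estimate gives the lower bound, the compactness of the level sets and the well-posedness of \eqref{eq}.

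The derivation of Gaussian large deviations from isoperimetry and the Cameron--Martin formula is classical; see Chevet \cite{Ch83}, Ben Arous and Ledoux \cite{BL}, and \cite[Chapter 4]{L}. Borell's inequality is applied to nonlinear functionals, through their behavior under Cameron--Martin shifts, in \cite{FO}. Our energy estimate is a pathwise version of a monotonicity computation in \cite[Section 5]{CD}, and the comparison argument in the appendix is adapted from \cite{Ch78}. What we add is the observation that these tools, put together, prove the whole theorem. No result of \cite{CD} is used.

\section{Notations}

We write $H=L^2(D)$ and denote by $A$ the Dirichlet Laplacian. We fix an orthonormal basis $\{e_k\}$ of $H$ with $Ae_k=-\alpha_ke_k$ and $0<\alpha_1\leq\alpha_2\leq\cdots\to\infty$. The norm of $H^{-s}(D)$ is given by $|x|^2_{H^{-s}}=\sum_k\alpha_k^{-s}\langle x,e_k\rangle_H^2$. The semigroup $e^{tA}$ is strongly continuous and contractive in $L^m(D)$, for $1\leq m<\infty$, and its kernel is dominated by the heat kernel of $\R^d$ (see \cite{Dav}). Hence $e^{tA}$ is bounded from $L^1(D)$ into the domain of $A$ in $H$, for $t>0$, and
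\begin{equation}\label{heat}
\sum_{k}e^{-t\alpha_k}e_k(\xi)^2\leq(4\pi t)^{-d/2},\qquad t>0,\ \xi\in D.
\end{equation}
In particular, each $e_k$ is bounded.

We fix $T>0$, and set $p=2n+2$ and $q=p/(p-1)$. From now on, $L^p$ and $L^q$ are the spaces over $(0,T)\times D$, and $\|\cdot\|_p$ is the norm of $L^p$. The composition operator $F(u)=f\circ u$ is continuous from $L^p$ into $L^q$. We put
\[\cH=L^2(0,T;H),\qquad \cC=C([0,T];H),\qquad \cX=\cC\cap L^p,\]
with $\|\cdot\|_\cX=\|\cdot\|_\cC+\|\cdot\|_p$, and we denote by $\|\cdot\|_{-1}$ the norm of $L^2(0,T;H^{-1}(D))$. Finally,
\[\Phi(\ph)(t)=\int_0^te^{(t-s)A}\ph(s)\,ds,\qquad B_r=\Big\{\ph\in\cH\,:\,\tfrac12\|\ph\|_\cH^2\leq r\Big\}.\]
The operator $\Phi$ is bounded from $\cH$ into $\cC$, and from $L^q$ into $C([0,T];L^q(D))$. Constants $c$ may change from line to line. They depend only on $D$, $T$, $f$ and the exponent $\beta$ below, unless a subscript says otherwise.

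\medskip

We use three textbook facts about Gaussian measures. For the first two (see \cite{Bor} and \cite[Sections 2.4 and 4.3]{Bog}), let $Z$ be a centered Gaussian vector in $\cH$ with covariance $\e RR^\star$, where $R$ is a bounded operator. The unit ball of its Cameron--Martin space is then $\{\sqrt\e R\ph:\|\ph\|_\cH\leq1\}$. Let $U\subset\cH$ be a Borel set with $U=-U$ and $\Pro(Z\in U)\geq1/2$. {\em Borell's inequality} gives
\begin{equation}\label{borell}
\Pro\big(Z\notin U+R(B_r)\big)\leq e^{-r/\e},\qquad r\geq0
\end{equation}
(the set $U+R(B_r)$ is analytic, hence measurable for the law of $Z$). The {\em Cameron--Martin formula}, with the symmetry of $U$ and $\cosh\geq1$, gives
\begin{equation}\label{CM}
\Pro\big(Z\in U+R\ph\big)\geq\tfrac12\,e^{-\|\ph\|_\cH^2/(2\e)},\qquad \ph\in\cH.
\end{equation}
The third fact is the {\em Sudakov--Fernique inequality} \cite[Section 2.2]{AT}: if $X$ and $Y$ are centered Gaussian processes on a countable set, and $\E(X_i-X_j)^2\leq\E(Y_i-Y_j)^2$ for all $i,j$, then $\E\sup_iX_i\leq\E\sup_iY_i$.

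\section{The model}

The noise is the one of \cite{CD}. It has covariance $Q_\delta=(I+\delta\sqrt{-A})^{-2\beta}$, so that
\[w^\delta(t)=\sum_k\mu_k(\delta)\,b_k(t)\,e_k,\qquad \mu_k(\delta)=(1+\delta\sqrt{\alpha_k})^{-\beta},\]
for independent standard Brownian motions $b_k$. As only small $\delta$ matter, we always take $\delta\in(0,1/2]$.

\begin{Hypothesis}\label{H1}
The exponent $\beta$ satisfies $\beta\geq0$ and $2\beta>d-2$.
\end{Hypothesis}

Since $0\leq1-\mu_k(\delta)\leq\beta\delta\sqrt{\alpha_k}$, we have
\begin{equation}\label{Q}
\|Q_\delta^{1/2}\ph\|_\cH\leq\|\ph\|_\cH,\qquad \|Q_\delta^{1/2}\ph-\ph\|_{-1}\leq\beta\delta\,\|\ph\|_\cH.
\end{equation}
Let $z_\delta(t)=\int_0^te^{(t-s)A}dw^\delta(s)$ be the stochastic convolution. Lemma \ref{noise} in the appendix shows that $z_\delta\in\cX$ almost surely, and that
\begin{equation}\label{small}
\E\|z_\delta\|_\cX\leq c\sqrt{\Lambda(\delta)},\qquad\text{where}\quad
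\Lambda(\delta)=\begin{cases}1,&d=1,\\ \log\delta^{-1},&d=2,\\ \delta^{2-d},&d\geq3.\end{cases}
\end{equation}
By the It\^o isometry, $\langle z_\delta,g\rangle_\cH$ has variance $\|Q_\delta^{1/2}\Phi^\star g\|^2_\cH$, for every $g\in\cH$. Thus $z_\delta$ is a centered Gaussian vector in $\cH$ with covariance $R_\delta R_\delta^\star$, where
\[R_\delta\ph=\Phi(Q_\delta^{1/2}\ph).\]

A mild solution of \eqref{eq}, with $x\in H$, is a process with trajectories in $\cX$ such that
\begin{equation}\label{mild}
u(t)=e^{tA}x+\Phi(F(u))(t)+\sqrt\e\,z_\delta(t),\qquad t\in[0,T].
\end{equation}
Its existence, uniqueness and measurability follow from the next section.

\section{The skeleton equation}

We study the skeleton equation with an additional perturbation $z$, namely
\begin{equation}\label{skel}
u(t)=e^{tA}x+\Phi(F(u)+\ph)(t)+z(t),\qquad t\in[0,T].
\end{equation}

\begin{Theorem}\label{det}
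For all data $(x,\ph,z)\in H\times\cH\times\cX$, equation \eqref{skel} has a unique solution $S(x,\ph,z)\in\cX$. If $u=S(x,\ph,z)$ and $\bar u=S(\bar x,\bar\ph,\bar z)$, and all the data have norm at most $M$, then
\begin{equation}\label{stab}
\|u-\bar u\|_\cC^2+\|u-\bar u\|_p^p\leq c_M\big(|x-\bar x|_H^2+\|\ph-\bar\ph\|_{-1}^2+\|z-\bar z\|_\cX\big).
\end{equation}
\end{Theorem}

\begin{proof}
{\em The estimate.} Let $u,\bar u\in\cX$ be any solutions with the given data, and put
\[\psi=\ph-\bar\ph,\qquad\zeta=z-\bar z,\qquad G=F(u)-F(\bar u),\qquad\rho=u-\bar u-\zeta.\]
For $\tau>0$, the function $\rho_\tau=e^{\tau A}\rho$ is a strong solution in $H$ of $\rho_\tau'=A\rho_\tau+e^{\tau A}(\psi+G)$. Since $\langle e^{\tau A}\psi,\rho_\tau\rangle_H\leq\frac14|\psi|^2_{H^{-1}}+|\nabla\rho_\tau|_H^2$, we get
\[\frac d{dt}|\rho_\tau|_H^2\leq\frac12|\psi|^2_{H^{-1}}+2\int_DG\,e^{2\tau A}\rho\,d\xi.\]
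We integrate in time and let $\tau\to0$. As $G\in L^q$ and $\rho\in L^p$, this gives
\begin{equation}\label{energy}
|\rho(t)|_H^2\leq|x-\bar x|_H^2+\frac12\|\psi\|_{-1}^2+2\int_0^t\!\!\int_DG\rho\,d\xi\,ds.
\end{equation}
Because $p$ is even, for all real $a,b$ we have
\[(a^{p-1}-b^{p-1})(a-b)\geq2^{2-p}|a-b|^p,\qquad|a^{p-1}-b^{p-1}|\leq c\,(|a-b|^{p-1}+|b|^{p-1}).\]
By Young's inequality it follows that, pointwise,
\begin{align*}
G\rho&=-(u^{p-1}-\bar u^{p-1})(u-\bar u-\zeta)+\lambda_1(\rho+\zeta)\rho\\
&\leq-2^{1-p}|u-\bar u|^p+c\,\big(\rho^2+\zeta^2+|\zeta|^p+|\bar u|^{p-1}|\zeta|\big).
\end{align*}
We insert this in \eqref{energy}, and the H\"older and Gronwall inequalities yield
\begin{equation}\label{stab0}
\|u-\bar u\|_\cC^2+\|u-\bar u\|_p^p\leq c\,\big(|x-\bar x|_H^2+\|\psi\|_{-1}^2+\|\zeta\|_\cC^2+\|\zeta\|_p^p+\|\bar u\|_p^{p-1}\|\zeta\|_p\big).
\end{equation}
The zero function is a solution with data $(0,-\lambda_2,0)$. Taking it as $\bar u$ in \eqref{stab0}, we see that every solution with data of norm at most $M$ has $L^p$ norm at most $c_M$. With this bound, \eqref{stab0} implies \eqref{stab}, and hence uniqueness.

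{\em Existence.} Let $\pi_N(r)=(-N)\vee r\wedge N$, and suppose first that $|x|,|\ph|,|z|\leq L$ pointwise. With the Lipschitz function $f\circ\pi_N$ in place of $f$, Picard iteration gives a solution $u\in\cC$. Then $v=u-z$ is the weak solution of $\partial_tv=\Delta v+g$, $v(0)=x$, where $g=f(\pi_N(v+z))+\ph$. As $f$ is bounded above on $[-L,\infty)$ and bounded below on $(-\infty,L]$, we have $g\,\mathrm{sign}\,v\leq K$, with $K\geq0$ independent of $N$. Testing the equation with $(\pm v-L-Kt)^+$ gives $|v|\leq L+KT$. So $u$ solves \eqref{skel} once $N\geq2L+KT$.

General data are the limit in $H\times\cH\times\cX$ of their truncations by $\pi_L$, as $L\to\infty$ (for the norm of $\cC$, use Dini's theorem). By \eqref{stab}, the corresponding solutions converge in $\cX$. The limit solves \eqref{skel}, since $F:L^p\to L^q$ is continuous.
\end{proof}

We write $u^{x,\ph}=S(x,\ph,0)$. The control is determined by the trajectory, since $\ph=\partial_tu^{x,\ph}-\Delta u^{x,\ph}-f(u^{x,\ph})$ in the sense of distributions. As usual, for a fixed initial condition $x$, the action \eqref{action} is understood as
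\[I_T(u)=\tfrac12\|\ph\|_\cH^2\quad\text{if }u=u^{x,\ph}\text{ with }\ph\in\cH,\qquad I_T(u)=+\infty\quad\text{otherwise.}\]

\begin{Lemma}\label{compact}
For every $r\geq0$, the set $\{I_T\leq r\}=\{u^{x,\ph}:\ph\in B_r\}$ is compact in $\cC$.
\end{Lemma}

\begin{proof}
Endow $B_r$ with the weak topology, for which it is compact and metrizable. Let $P_N$ be the orthogonal projection of $H$ onto the span of $e_1,\dots,e_N$. By the Arzel\`a--Ascoli theorem, $\ph\mapsto\Phi(P_N\ph)$ is a compact operator from $\cH$ into $C([0,T];P_NH)$, and this space is continuously embedded in $\cX$. Hence, by \eqref{stab}, the map
\[\ph\mapsto u^{x,P_N\ph}=S(x,0,\Phi(P_N\ph))\]
is continuous from $B_r$ into $\cC$. Since $\|\ph-P_N\ph\|_{-1}\leq\alpha_{N+1}^{-1/2}\|\ph\|_\cH$, estimate \eqref{stab} also shows that these maps converge to $\ph\mapsto u^{x,\ph}$, uniformly on $B_r$. The limit is therefore continuous, and its image is compact.
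\end{proof}

\section{The large deviation result}

Let $u^x_\e=S(x,0,\sqrt\e\,z_{\delta(\e)})$ be the solution of \eqref{eq} with $\delta=\delta(\e)$.

\begin{Theorem}\label{main}
Assume Hypothesis \ref{H1}, and suppose that
\begin{equation}\label{scaling}
\lim_{\e\to0}\delta(\e)=0,\qquad\lim_{\e\to0}\e\,\Lambda(\delta(\e))=0,
\end{equation}
with $\Lambda$ as in \eqref{small}. Then, for every $x\in H$, the family $\{u_\e^x\}_{\e>0}$ satisfies a large deviation principle with speed $1/\e$ and good action functional $I_T$, both in $C([0,T];H)$ and in $C([0,T];H^{-s}(D))$, for every $s>0$.
\end{Theorem}

\begin{Remark}\label{compare}
{\em This contains both assertions of \cite[Theorem 5.1]{CD}. There it is assumed that $\sup_D e_k^2\leq c\,k^{\alpha/d}$ for some $\alpha\geq0$, that $\beta\geq0$, with $2\beta>d-2+\alpha$ if $d>1$, and that $\delta(\e)\to0$. The principle in $C([0,T];H^{-s}(D))$ is obtained if $\e\,\delta(\e)^{-(d-2+\alpha)}\to0$, a condition replaced by $\e\log\delta(\e)^{-1}\to0$ when $d=2$ and $\alpha=0$. The principle in $C([0,T];H)$ is obtained if $\e\,\delta(\e)^{-\gamma}\to0$ for some $\gamma>d-2+\alpha$. In each case Hypothesis \ref{H1} and \eqref{scaling} hold (for $d=1$, the second limit in \eqref{scaling} is automatic).}
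\end{Remark}

\subsection{Proof of Theorem \ref{main}}

Write $\delta=\delta(\e)$ and $Z_\e=\sqrt\e\,z_\delta$, and let $\e$ be so small that $\e\Lambda(\delta)\leq1$. By \eqref{small} and Markov's inequality, we can choose $c$ so that the ball
\[U_\e=\big\{z\in\cX\,:\,\|z\|_\cX\leq c\sqrt{\e\Lambda(\delta)}\big\}\]
satisfies $\Pro(Z_\e\in U_\e)\geq1/2$. This ball is symmetric. It is a Borel subset of $\cH$, because the separable Banach space $\cX$ is continuously embedded in $\cH$. Thus \eqref{borell} and \eqref{CM} apply to $Z_\e$, with $U=U_\e$ and $R=R_\delta$.

Fix $r\geq0$. Suppose that, for some realization of the noise, $Z_\e=z+R_\delta\ph$ with $z\in U_\e$ and $\ph\in B_r$. Then \eqref{mild} reads
\[u^x_\e(t)=e^{tA}x+\Phi\big(F(u^x_\e)+Q_\delta^{1/2}\ph\big)(t)+z(t),\]
that is, $u^x_\e=S(x,Q_\delta^{1/2}\ph,z)$. We compare this with $u^{x,\ph}=S(x,\ph,0)$ by means of \eqref{stab} and \eqref{Q}, and find that, for every $\ph\in B_r$,
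\begin{equation}\label{key}
Z_\e\in U_\e+R_\delta\ph\quad\Longrightarrow\quad\|u^x_\e-u^{x,\ph}\|_\cC\leq\kappa_\e:=c_{r,x}\big(\delta+(\e\Lambda(\delta))^{1/4}\big).
\end{equation}
By \eqref{scaling}, $\kappa_\e\to0$. Combining \eqref{key} with \eqref{borell} and with \eqref{CM}, respectively, we obtain
\begin{align}
\Pro\big(\mathrm{dist}_\cC(u^x_\e,\{I_T\leq r\})>\kappa_\e\big)&\leq e^{-r/\e},\label{upper}\\
\Pro\big(\|u^x_\e-u\|_\cC\leq\kappa_\e\big)&\geq\tfrac12\,e^{-I_T(u)/\e},\qquad\text{if }I_T(u)\leq r.\label{lower}
\end{align}

Let $\Gamma\subset\cC$ be closed and $0\leq r<\inf_\Gamma I_T$. By Lemma \ref{compact}, $\Gamma$ is at positive distance from $\{I_T\leq r\}$, so \eqref{upper} gives $\Pro(u^x_\e\in\Gamma)\leq e^{-r/\e}$ for small $\e$. Next, let $O\subset\cC$ be open and $u\in O$, with $I_T(u)<\infty$. Then \eqref{lower}, with $r=I_T(u)$, gives $\Pro(u^x_\e\in O)\geq\frac12e^{-I_T(u)/\e}$ for small $\e$. Therefore
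\[\limsup_{\e\to0}\e\log\Pro(u^x_\e\in\Gamma)\leq-\inf_\Gamma I_T,\qquad\liminf_{\e\to0}\e\log\Pro(u^x_\e\in O)\geq-\inf_OI_T.\]
With Lemma \ref{compact}, this is the large deviation principle in $\cC$. It carries over to $C([0,T];H^{-s}(D))$, where $I_T=+\infty$ outside $\cC$, because the inclusion of $\cC$ in this space is continuous.\qed

\appendix

\section{Appendix}

It remains to bound the first moment of the stochastic convolution.

\begin{Lemma}\label{noise}
Under Hypothesis \ref{H1}, for every $\delta\in(0,1/2]$ the process $z_\delta$ has a version with trajectories in $\cX$, and $\E\|z_\delta\|_\cX\leq c\sqrt{\Lambda(\delta)}$.
\end{Lemma}

\begin{proof}
Write $\mu_k=\mu_k(\delta)$. For $\theta\in[0,1)$, set
\[\sigma_\theta=\sup_{\xi\in D}\sum_k\mu_k^2\,\alpha_k^{\theta-1}e_k(\xi)^2.\]
Taking $t=4^{-j}$ in \eqref{heat}, we get $\sum_{\alpha_k\leq4^j}e_k(\xi)^2\leq c\,2^{jd}$. Grouping the eigenvalues in the intervals $[\alpha_1,1]$ and $(4^{j-1},4^j]$, $j\geq1$, we deduce
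\[\sigma_\theta\leq c\sum_{j\geq0}2^{j(d-2+2\theta)}(1+\delta2^j)^{-2\beta}.\]
As $2\beta>d-2$, this is finite for some $\theta>0$, and
\begin{equation}\label{sigma}
\sigma_0\leq c\sum_{1\leq2^j\leq1/\delta}2^{j(d-2)}+c\,\delta^{-2\beta}\sum_{2^j>1/\delta}2^{j(d-2-2\beta)}\leq c\,\Lambda(\delta).
\end{equation}

We have $z_\delta(t)=\sum_k\mu_ky_k(t)e_k$, where the processes $y_k(t)=\int_0^te^{-\alpha_k(t-s)}db_k(s)$ are independent and satisfy
\begin{equation}\label{OU}
\E\,y_k(t)^2\leq\frac1{2\alpha_k},\qquad\E\,(y_k(t)-y_k(s))^2\leq\frac{1-e^{-\alpha_k|t-s|}}{\alpha_k}\leq|t-s|\wedge\frac1{\alpha_k}.
\end{equation}
In particular, $\E|z_\delta(t)-z_\delta(s)|_H^2\leq|D|\,\sigma_\theta|t-s|^\theta$. Since $z_\delta$ is Gaussian, Kolmogorov's criterion provides a version in $\cC$. Moreover, $z_\delta(t,\xi)$ is a centered Gaussian variable of variance at most $\sigma_0$, so that
\begin{equation}\label{Lp}
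\E\|z_\delta\|_p^p\leq c\,\sigma_0^{p/2}.
\end{equation}

For the norm of $\cC$, let $V=\sum_k\mu_k\alpha_k^{-1/2}\gamma_ke_k$, with independent standard Gaussian variables $\gamma_k$, and let $b$ be a Brownian motion independent of $V$. If $g,h$ are in the unit ball of $H$, then \eqref{OU} and $\mu_k\leq1$ give
\begin{align*}
\E\big(\langle z_\delta(t),g\rangle_H-\langle z_\delta(s),h\rangle_H\big)^2
&\leq2\,\E\langle z_\delta(t),g-h\rangle_H^2+2\,\E\langle z_\delta(t)-z_\delta(s),h\rangle_H^2\\
&\leq\E\langle V,g-h\rangle_H^2+2|t-s|.
\end{align*}
The right-hand side is the variance of the corresponding increment of the process $(t,g)\mapsto\langle V,g\rangle_H+\sqrt2\,b(t)$. The Sudakov--Fernique inequality, on a countable dense set of pairs $(t,g)$, then yields
\begin{equation}\label{sup}
\E\|z_\delta\|_\cC\leq\E|V|_H+\sqrt2\,\E\sup_{t\leq T}b(t)\leq\sqrt{|D|\,\sigma_0}+2\sqrt T.
\end{equation}
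Since $\Lambda(\delta)\geq\log2$, the lemma follows from \eqref{sigma}, \eqref{Lp} and \eqref{sup}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler, J.~E. Taylor, {\em Random Fields and Geometry}, Springer, 2007.

\bibitem{BFZ} R. Bai, C. Feng, H. Zhao, {\em Variational exponential estimates and stationary large deviations for SPDEs}, arXiv:2611.05830 (2026).

\bibitem{BL} G. Ben Arous, M. Ledoux, {\em Schilder's large deviation principle without topology}, in Asymptotic Problems in Probability Theory: Wiener Functionals and Asymptotics, Pitman Res. Notes Math. Ser. 284, Longman, 1993.

\bibitem{Bog} V.~I. Bogachev, {\em Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{Bor} C. Borell, {\em The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975), 207--216.

\bibitem{BC} A. Budhiraja, S. Cerrai, {\em Large deviations for long-time occupation measures of stochastic evolution equations with small, asymptotically rough noise}, arXiv:2607.17255 (2026).

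\bibitem{BDM} A. Budhiraja, P. Dupuis, V. Maroulas, {\em Large deviations for infinite dimensional stochastic dynamical systems}, Ann. Probab. 36 (2008), 1390--1420.

\bibitem{CD} S. Cerrai, A. Debussche, {\em Large deviations for the dynamic $\Phi^{2n}_d$ model}, Appl. Math. Optim. 80 (2019), 81--102. We follow the numbering of arXiv:1705.00541.

\bibitem{CF} S. Cerrai, M. Freidlin, {\em Approximation of quasi-potentials and exit problems for multidimensional RDE's with noise}, Trans. Amer. Math. Soc. 363 (2011), 3853--3892.

\bibitem{Ch78} S. Chevet, {\em S\'eries de variables al\'eatoires gaussiennes \`a valeurs dans $E\hat\otimes_\varepsilon F$. Application aux produits d'espaces de Wiener abstraits}, S\'eminaire sur la G\'eom\'etrie des Espaces de Banach (1977--1978), Exp. 19, \'Ecole Polytechnique.

\bibitem{Ch83} S. Chevet, {\em Gaussian measures and large deviations}, in Probability in Banach Spaces IV, Lecture Notes in Math. 990, Springer, 1983.

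\bibitem{Dav} E.~B. Davies, {\em Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{FO} P. Friz, H. Oberhauser, {\em A generalized Fernique theorem and applications}, Proc. Amer. Math. Soc. 138 (2010), 3679--3688.

\bibitem{HW} M. Hairer, H. Weber, {\em Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions}, Ann. Fac. Sci. Toulouse Math. 24 (2015), 55--92.

\bibitem{L} M. Ledoux, {\em Isoperimetry and Gaussian analysis}, in Lectures on Probability Theory and Statistics (Saint-Flour, 1994), Lecture Notes in Math. 1648, Springer, 1996.

\end{thebibliography}

\end{document}
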